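\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}

\newcommand{\PT}{\mbox{$\not\!P\!\!\not T$}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\dH}{d_{^{3}\mathrm{H}}}
\newcommand{\dHe}{d_{^{3}\mathrm{He}}}

\begin{document}

\title{Exact Results for Parity- and Time-Reversal-Violating\\ Moments of Light Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I derive closed forms for the electric dipole moments (EDMs) and form factors that short-range parity- and time-reversal-violating forces induce in light nuclei. Two of the five leading forces of pionless effective field theory displace each nucleon along its spin. For any number of nucleons, their contribution to the EDM is then fixed by the spin content of the nucleus. This holds at arbitrary scattering lengths for the isoscalar force, and in the Wigner limit for the isovector force. For the triton and helion I solve the Wigner limit for all five forces. I prove that the dipole and charge form factors are proportional, which had only been seen numerically, and find the constant. The EDMs of the nucleons, deuteron, helion, and triton then obey one relation for every source of time-reversal violation.
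\end{abstract}

\section{Introduction}

An electric dipole moment (EDM) within reach of present experiments would signal parity and time-reversal violation (\PT) from the QCD $\bar\theta$ term or from physics beyond the Standard Model. Light nuclei are good places to look, because they can be stored without a screening electron cloud and their structure can be calculated. A first experimental limit on the deuteron EDM has now been reported \cite{Andres}.

De Vries \cite{source}, reviewing Ref.~\cite{Vri12}, expressed the deuteron, helion, and triton EDMs in terms of six low-energy constants (LECs) of chiral effective field theory (EFT). He argued that their pattern can reveal the \PT\ source. The nuclear coefficients in these expressions were numerical. Later calculations roughly halved the tri-nucleon pion-exchange coefficients \cite{Song,Bsaisou,FN}, went to higher order \cite{Gnech}, and reached heavier nuclei \cite{YH,FN}. A short-range ${}^1S_0$--${}^3P_0$ coupling was also found to be needed at leading order (LO) \cite{DGS}. Ref.~\cite{review} is a recent review.

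The work closest to ours is that of Yang et al.\ \cite{Yang}, who solved the three-nucleon problem numerically at LO in pionless EFT. In the Wigner limit of equal $S$-wave scattering lengths they showed that the two-body part of the dipole form factor is one combination of LECs times one function. They found this function to have magnitude $0.332$ at zero momentum, and to follow the charge form factor at the per-mille level. To our knowledge neither finding has been derived. Beyond the deuteron, closed forms have been available only in models.

Here we obtain three exact results.
\begin{enumerate}
\item For two of the five LO \PT\ forces and any nucleon number $A$, we reduce the induced form factor to a ground-state expectation value, Eqs.~\eqref{master} and \eqref{dA}. For the isoscalar force this does not need Wigner symmetry, and the Coulomb force can be included.
\item For $A=2,3$ in the Wigner limit we solve all five forces at all momentum transfers, Eqs.~\eqref{FD}--\eqref{dh}. This proves the observation of Ref.~\cite{Yang} and shows that the constant is $1/3$.
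\item For the tri-nucleons we show that the isovector formula has no correction of first order in the breaking of Wigner symmetry.
\end{enumerate}

The tool is a spin-dependent translation, which is an old idea. It underlies Schiff's theorem \cite{Schiff} and has a $P$-odd analogue due to Michel \cite{Michel}. It solves the \PT\ single-particle model \cite{HH,SFK}, including the recoil of the core, and has been applied to the residual interaction in heavy nuclei \cite{FV}. The single-particle solution assumes that the \PT\ mean field is the gradient of the strong one. Our point is that, for short-range forces, the corresponding two-body statement is a choice of regulator and not a model assumption. It then applies to the fully correlated nucleus.

\section{Effective field theories}

In chiral EFT the \PT\ sources generate nucleon EDMs $d_{n,p}$, two nucleon-nucleon ($N\!N$) contact interactions $\bar C_{1,2}$, and two pion-nucleon couplings $\bar g_{0,1}$ \cite{source}. The last give the potential \cite{Maekawa}
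\begin{equation}\label{OPE}
V^\pi_{ij}=-\frac{g_A}{F_\pi^2}\Big[\bar g_0\,\bm\tau_i\!\cdot\!\bm\tau_j\,(\bm\sigma_i-\bm\sigma_j)+\bar g_1\,(\tau_i^3\bm\sigma_i-\tau_j^3\bm\sigma_j)\Big]\cdot\bm\nabla_i\,\frac{e^{-m_\pi r_{ij}}}{4\pi r_{ij}},
\end{equation}
with $F_\pi=186$ MeV. At momenta well below $m_\pi$ all of these forces are of short range and pionless EFT applies \cite{HKvK}. At LO its $PT$-even input consists of the triplet and singlet scattering lengths $a_{t,s}$ and one three-body parameter \cite{BHvK}. For $a_t=a_s$ it has Wigner's $SU(4)$ spin-isospin symmetry, which is a good starting point for the tri-nucleons \cite{VP}.

The LO \PT\ force consists of five $S$--$P$ transitions \cite{Maekawa,Yang}. We define their strengths through the on-shell $N\!N$ amplitude
\begin{equation}\label{amp}
f(\bm k',\bm k)=f_S-i\,\big(\bm k'\!\cdot\bm b_{12}\,f_S-f_S\,\bm b_{12}\!\cdot\bm k\big).
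\end{equation}
Here $f_S=(-1/a_{t,s}-ik)^{-1}$ in the two $S$-wave channels, and $f_S=0$ on symmetric spin-isospin states. The Hermitian operator $\bm b_{ij}=-\bm b_{ji}$ is
\begin{equation}\label{b}
\bm b_{ij}=(\bm\sigma_i-\bm\sigma_j)\big(\ell_t\Pi_t+\ell_{pp}\Pi_{pp}+\ell_{np}\Pi_{np}+\ell_{nn}\Pi_{nn}\big)+\frac{\ell_d}{2}(\tau_i^3-\tau_j^3)(\bm\sigma_i+\bm\sigma_j),
\end{equation}
where $\Pi_t$ projects on pair isospin zero and the other $\Pi$'s project on the three isospin-one states. The lengths $\ell_t$ and $\ell_d$ describe the ${}^3S_1$--${}^1P_1$ and ${}^3S_1$--${}^3P_1$ transitions. The other three describe ${}^1S_0$--${}^3P_0$. All five are observables, and we work to first order in them.

A special role is played by operators that are a difference of one-body terms,
\begin{equation}\label{disp}
\bm b_{ij}=\bm M_i-\bm M_j,\qquad \bm M_i=(\ell_0+\ell_1\tau_i^3)\,\bm\sigma_i .
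\end{equation}
This corresponds to $\ell_t=\ell_{np}=\ell_0$, $\ell_d=\ell_1$, $\ell_{pp}=\ell_p\equiv\ell_0+\ell_1$, and $\ell_{nn}=\ell_n\equiv\ell_0-\ell_1$. We call these forces displacements. The isoscalar one has the spin-isospin structure of $\bar C_1$, and the isovector one that of $\bar g_1$.

The matching is explicit if pions are perturbative and $k,|a_{t,s}|^{-1}\ll m_\pi$. Within the range of the pion the incoming wave is then $f_S/r$, and the $S\to P$ amplitude is $-(m_N/4\pi)\int d^3r\,(-i\bm k'\!\cdot\bm r)\,V^\pi_{12}\,f_S/r$. Since $\int_0^\infty dr\,r^2\,\partial_r(e^{-m_\pi r}/r)=-2/m_\pi$, comparison with Eq.~\eqref{amp} gives
\begin{equation}\label{match}
\ell_t=3\lambda\bar g_0,\quad \ell_{np}=-\lambda\bar g_0,\quad \ell_d=-\lambda\bar g_1,\quad \ell_{pp,nn}=-\lambda(\bar g_0\pm\bar g_1),\qquad \lambda=\frac{g_Am_N}{6\pi F_\pi^2m_\pi}.
\end{equation}
In this regime $\bar g_1$ is a pure displacement. With nonperturbative pions the singlet lengths contain independent LECs \cite{DGS}. None of the derivations below uses Eq.~\eqref{match}.

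The premise of the EFT is that all short-range interactions with the same low-energy parameters give the same LO predictions. We may therefore choose a convenient one. Let $\bm\xi_i=\bm r_i-\sum_j\bm r_j/A$ and $\tilde{\bm p}_i=\bm p_i-\sum_j\bm p_j/A$ be the intrinsic coordinates and momenta. We take
\begin{equation}\label{H}
H=\sum_i\frac{\tilde{\bm p}_i^{\,2}}{2m_N}+\sum_{i<j}V_{ij}+U,\qquad V_{ij}=v(r_{ij})+w(r_{ij})P^\sigma_{ij}.
\end{equation}
Here $P^\sigma_{ij}$ exchanges spins and $U$ is a local, spin- and isospin-independent three-body potential. All potentials are smooth and of range $r_0$. The Wigner limit is $w=0$. For the \PT\ potential we take
\begin{equation}\label{Vodd}
V_\odd=\sum_{i<j}i\,\big[V_{ij},\,\bm b_{ij}\!\cdot\bm p_{ij}\big]-\frac1A\sum_{i\neq j}\bm b_{ij}\!\cdot\bm\nabla_iU,\qquad \bm p_{ij}=\tfrac12(\bm p_i-\bm p_j).
\end{equation}
We use Eq.~\eqref{Vodd} with general $\bm b_{ij}$ for $A\le3$, and with displacements for any $A$. In both cases its last term is a three-body force. For displacements it equals $-\sum_i\bm M_i\cdot\bm\nabla_iU$, because $\sum_i\bm\nabla_iU=0$.

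The two-body part of Eq.~\eqref{Vodd} has range $r_0$ and is Galilean invariant. It also has the right amplitude. The operator $\bm b_{12}\cdot\bm p_{12}$ commutes with the kinetic energy, so adding this term conjugates the two-body Hamiltonian, and hence the $T$ matrix, by $\exp(-i\bm b_{12}\cdot\bm p_{12})$. The $PT$-even amplitude $f_0$ becomes $e^{-i\bm b_{12}\cdot\bm k'}f_0\,e^{i\bm b_{12}\cdot\bm k}$. As $r_0\to0$ at fixed $a_{t,s}$ we have $f_0\to f_S$ and recover Eq.~\eqref{amp}. The five lengths need no renormalization in this scheme.

The three-body part of Eq.~\eqref{Vodd} does not affect LO, by the standard scaling argument. At small hyperradius $\varrho\gg r_0$ a three-nucleon wave function behaves as $\varrho^{s-2}$. The leading exponent is purely imaginary for $L=0$ and equals $s_1=1.7727\ldots$ for $L=1$ \cite{Griess}. At a fixed phase of the limit cycle, $\nabla U\sim r_0^{-3}/m_N$. Its matrix element therefore scales as
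\begin{equation}\label{scaling}
r_0^{6}\;r_0^{-3}\;r_0^{-2}\;r_0^{s_1-2}=r_0^{\,0.77}\to0 .
\end{equation}
This agrees with the absence of a LO $P$-odd three-body force \cite{Vanasse} and with the cutoff independence found in Ref.~\cite{Yang}. The identities derived next hold for Eqs.~\eqref{H} and \eqref{Vodd} at every $r_0$, so we never need to exchange limits.

\section{$P$- and $T$-violating moments}

Let $\psi$ be a bound state of $H$ with energy $E$ and $J_z=J$, containing $Z$ protons and $N$ neutrons. We assume that $E$ is not in the spectrum of the opposite-parity sector, and write $\cR=(H-E)^{-1}$ on that sector. We take the momentum transfer $q$ along $z$ and define $Q_j=(1+\tau_j^3)/2$, $z_j=\xi_j^z$, and $\rho=\sum_jQ_je^{iqz_j}$. The charge and spin form factors are
\begin{equation}
F_C=\langle\rho\rangle,\qquad F_p=\Big\langle\sum_jQ_j\sigma_j^ze^{iqz_j}\Big\rangle,\qquad F_n=\Big\langle\sum_j(1-Q_j)\sigma_j^ze^{iqz_j}\Big\rangle .
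\end{equation}
At $q=0$ they equal $Z$ and the proton and neutron spin contents $s_p$ and $s_n$. The parity-odd part of the charge distribution has Fourier transform $iqF_D(q^2)$, and the EDM is $d_A=F_D(0)$. First-order perturbation theory gives
\begin{equation}\label{pert}
F_D=d_pF_p+d_nF_n+\Delta[V_\odd],\qquad iq\,\Delta[V]\equiv-e\,\langle\rho\,\cR\,V+V\cR\,\rho\rangle .
\end{equation}
The polarization term $\Delta$ is the part that has required numerical work.

We first treat displacements, for any $A$. Consider the Hermitian, parity-odd operator
\begin{equation}
G=\sum_i\bm M_i\cdot\tilde{\bm p}_i ,
\end{equation}
which commutes with the kinetic energy. The terms with $k\neq i,j$ commute with $V_{ij}$. The other two can be written as
\[
(\bm M_i-\bm M_j)\cdot\bm p_{ij}+\tfrac12(\bm M_i+\bm M_j)\cdot(\tilde{\bm p}_i+\tilde{\bm p}_j),
\]
and $\tilde{\bm p}_i+\tilde{\bm p}_j$ commutes with $V_{ij}$. Also $i[U,G]=-\sum_i\bm M_i\cdot\bm\nabla_iU$. Therefore
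\begin{equation}\label{comm}
i[H,G]=V_\odd+K,\qquad K=\frac i2\sum_{i<j}w(r_{ij})\,\big[P^\sigma_{ij},\bm M_i+\bm M_j\big]\cdot(\tilde{\bm p}_i+\tilde{\bm p}_j).
\end{equation}
Since $P^\sigma_{ij}$ commutes with $\bm\sigma_i+\bm\sigma_j$, the remainder $K$ vanishes if $\ell_1=0$ or $w=0$.

For a commutator the resolvent drops out of Eq.~\eqref{pert}. We have $i[H,G]\psi=i(H-E)G\psi$, so $\cR\,i[H,G]\psi=iG\psi$. Together with the adjoint relation this gives $q\,\Delta\big[i[H,G]\big]=e\langle[G,\rho]\rangle$. The $\bm M_i$ commute with the $Q_j$, and $[\tilde p_i^{\,z},e^{iqz_j}]=q\,(\delta_{ij}-1/A)\,e^{iqz_j}$. With $\bm{\cM}=\sum_i\bm M_i$ we obtain
\begin{equation}\label{master}
\Delta[V_\odd]=e\,\ell_p\,F_p-\frac eA\,\langle\cM^z\rho\rangle-\Delta[K].
\end{equation}
The first term moves each proton along its spin, and the second restores the center of mass. When $K=0$, setting $q=0$ gives
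\begin{equation}\label{dA}
d_A=\Big(d_p+\frac NA\,e\,\ell_p\Big)s_p+\Big(d_n-\frac ZA\,e\,\ell_n\Big)s_n .
\end{equation}
No binding energy, radius, or excitation energy appears. Equation~\eqref{dA} is exact for the isoscalar displacement at any $a_t$ and $a_s$, and for both displacements in the Wigner limit.

The Coulomb potential $V_C$ can be added to $H$ at any finite $r_0$. It commutes with the $\bm M_i$, and
\[
i[V_C,G]=-\ell_p\sum_iQ_i\,\bm\sigma_i\cdot\bm\nabla_iV_C .
\]
This is minus the energy of intrinsic proton EDMs $e\ell_p$ in the field of the other protons. Equation~\eqref{master} thus gains precisely the Coulomb polarization caused by such EDMs. It remains exact if $e\ell_pF_p$ is read as the complete response of the nucleus to $d_p=e\ell_p$. In this case $\ell_{pp}$ refers to the short-range potential alone. We omit $V_C$ from now on.

We now turn to the deuteron, triton, and helion, and allow all five lengths. We set $w=0$, which for the LO deuteron is no restriction because it does not depend on $a_s$. Then $H$ acts only on the coordinates and $\psi=\phi\chi$. The function $\phi$ is real, symmetric, and has $L=0$. The spin-isospin state $\chi$ is the Slater determinant of $(p\!\uparrow,n\!\uparrow)$, $(p\!\uparrow,n\!\uparrow,n\!\downarrow)$, or $(n\!\uparrow,p\!\uparrow,p\!\downarrow)$, respectively. The two-body terms of Eq.~\eqref{Vodd} reduce to $-\bm b_{ij}\cdot\bm\nabla_iv(r_{ij})$, and by axial symmetry only $z$ components contribute to Eq.~\eqref{pert}.

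Write $\partial_i=\partial/\partial r_i^z$. The two spatial integrals we need have the form
\begin{align}
\langle\phi|e^{iqz_k}\,\cR\,\big(\partial_iv(r_{ij})\big)|\phi\rangle&=(\delta_{ki}-\delta_{kj})\,X,\label{X}\\
\langle\phi|e^{iqz_k}\,\cR\,(\partial_iU)|\phi\rangle&=(A\delta_{ki}-1)\,X_U,\label{XU}
\end{align}
for some functions $X(q)$ and $X_U(q)$. Indeed, both integrals are invariant under a relabeling of the particles. The first is odd under $i\leftrightarrow j$, so it vanishes for $k\neq i,j$. The second sums to zero over $i$. Reversing the order of the operators changes neither integral, because $\phi$ and $\cR$ are real. We insert Eqs.~\eqref{X} and \eqref{XU} in Eq.~\eqref{pert} and use $\sum_{i\ne j}\bm b_{ij}=0$. This gives
\begin{equation}\label{fact}
iq\,\Delta[V_\odd]=2e\,(X+X_U)\,B,\qquad B=\frac12\sum_{i<j}\langle\chi|\{Q_i-Q_j,\,b^z_{ij}\}|\chi\rangle .
\end{equation}

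To find $X+X_U$ we differentiate the Schr\"odinger equation,
\begin{equation}
(H-E)\,\partial_i\phi=-\Big(\sum_{j\neq i}\partial_iv(r_{ij})+\partial_iU\Big)\phi .
\end{equation}
We apply $\langle\phi|e^{iqz_i}\cR$ to both sides and integrate by parts, using $\phi\,\partial_i\phi=\partial_i\phi^2/2$. Since $\langle\phi|e^{iqz_i}|\phi\rangle=F_C/Z$,
\begin{equation}
(A-1)(X+X_U)=-\langle\phi|e^{iqz_i}|\partial_i\phi\rangle=\frac{iq}{2}\Big(1-\frac1A\Big)\frac{F_C}{Z}.
\end{equation}
Hence $\Delta[V_\odd]=(eB/A)\,F_C/Z$.

The factor $B$ is a sum over the antisymmetrized pairs in $\chi$.
\begin{itemize}
\item Pairs of equal charge give zero.
\item On $p\!\uparrow n\!\uparrow$ the operator $\sigma_i^z-\sigma_j^z$ vanishes and the last term of Eq.~\eqref{b} gives $2\ell_d$.
\item The pairs $p\!\uparrow n\!\downarrow$ and $p\!\downarrow n\!\uparrow$ are eigenstates of $(Q_i-Q_j)(\sigma_i^z-\sigma_j^z)$ with eigenvalues $\pm2$. They have $\sigma_i^z+\sigma_j^z=0$ and equal weight in isospin zero and one, so they give $\pm(\ell_t+\ell_{np})$.
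\end{itemize}
The one-body form factors are $F_{p,n}=s_{p,n}F_C/Z$. Altogether,
\begin{equation}\label{FD}
F_D(q^2)=d_A\,F_C(q^2)/Z
\end{equation}
for all $q$, with
\begin{align}
d_d&=d_n+d_p+e\,\ell_d,\label{dd}\\
\dH&=d_p+\frac e3\,\big(2\ell_d+\ell_t+\ell_{np}\big),\label{dt}\\
\dHe&=d_n+\frac e3\,\big(2\ell_d-\ell_t-\ell_{np}\big).\label{dh}
\end{align}
With Eq.~\eqref{match}, Eq.~\eqref{dd} reproduces the large-$m_\pi$ limit of the known deuteron result \cite{Vri11b}. The combinations of lengths in Eqs.~\eqref{dt} and \eqref{dh} are those of Ref.~\cite{Yang}. What is new is the coefficient $1/3$, which is independent of the scattering length and the binding energy, and the proof of Eq.~\eqref{FD}. That equation says that the charge distribution is translated rigidly. The Schiff moment is proportional to $d_A$ times the difference of the dipole and charge mean-square radii, so it vanishes identically.

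In nature $\delta=(1/a_t-1/a_s)/2$ is not zero. For the isoscalar displacement we still have $K=0$. The tri-nucleons have total spin $1/2$, so $\cM^z=\ell_0$ and Eq.~\eqref{master} becomes
\begin{equation}\label{iso0}
\Delta[V_\odd]=e\,\ell_0\,\big[F_p(q^2)-\tfrac13F_C(q^2)\big]
\end{equation}
to all orders in $\delta$. The second term is again a rigid translation. The Schiff moment induced by $\ell_0$ is therefore exactly that of a proton EDM $e\ell_0$.

For the isovector displacement $K$ is of first order in $w$, that is, in $\delta$. Its first-order contribution nevertheless vanishes. To see this, note that $P^\sigma_{ij}$ commutes with $\bm M_k$ for $k\ne i,j$, so that
\begin{equation}
K=i\sum_{a=x,y,z}[Y^a,\cM^a],\qquad \bm Y=\frac12\sum_{i<j}w(r_{ij})P^\sigma_{ij}\,(\tilde{\bm p}_i+\tilde{\bm p}_j).
\end{equation}
To first order in $w$ we may evaluate $\Delta[K]$ with the Wigner-limit $\psi$ and $\cR$. Then $\bm{\cM}$ commutes with $\cR$ as well as with $\rho$, and
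\begin{equation}
q\,\Delta[K]=-e\sum_a\big\langle\big[\rho\,\cR\,Y^a+Y^a\cR\,\rho,\;\cM^a\big]\big\rangle .
\end{equation}
The terms $a=x,y$ vanish because $\phi$ and $\rho$ are invariant under orbital rotations about $z$. The term $a=z$ vanishes because $\chi$ is an eigenstate of $\cM^z$. For the triton and helion, Eq.~\eqref{dA} thus holds for both displacements up to corrections of order $\ell_1\delta^2$.

These results can be tested against Ref.~\cite{Yang}, which uses dimer fields and a sharp momentum cutoff. In the Wigner limit its Eqs.~(10) and (25) for the even and odd vertex functions read
\begin{equation}
\mathcal G=1-4R_0\otimes D\mathcal G,\qquad \mathcal T=-(2R_0+\hat R_1)\otimes D\mathcal G+2\hat R_1\otimes D\mathcal T .
\end{equation}
Here $D$ is the dimer propagator, $R_0$ and $\hat R_1$ are $S$- and $P$-wave kernels, and $\otimes$ is a momentum integral. For $\mathcal T=\mathcal G/2$ the right-hand side of the second equation is $(\mathcal G-1)/2$. So $\mathcal T=\mathcal G/2$ solves it up to the constant that stems from the three-body force. This is the displaced wave function in momentum space.

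The numbers can be compared as well. The LECs of Ref.~\cite{Yang} are related to our lengths by
\[
\ell_t=C_{{}^3S_1-{}^1P_1},\quad \ell_d=-C_{{}^3S_1-{}^3P_1},\quad \ell_{np}=C^{(0)}-2C^{(2)},\quad \ell_{pp,nn}=C^{(0)}+C^{(2)}\mp C^{(1)},
\]
where the $C^{(I)}$ are its ${}^1S_0$--${}^3P_0$ couplings. Its photon coupling $+eA_0$ reverses the sign of $\Delta$. Table~\ref{tab1} shows agreement within the stated numerical accuracy of about $1\%$, although individual coefficients at the physical scattering lengths differ from their Wigner values by up to $30\%$.

\begin{table}[t]
\centering
\begin{tabular}{llrr}
\hline
Quantity & Formula & Analytic & Ref.~\cite{Yang}\\
\hline
${}^3$H, Wigner limit, $\Delta(0)/e\ell_t$ & Eq.~\eqref{dt} & $1/3$ & $0.332$\\
${}^3$H, $\Delta(0)/e\ell_0$ & Eq.~\eqref{iso0} & $0.657$ & $0.655$\\
${}^3$He, $\Delta(0)/e\ell_0$ & Eq.~\eqref{iso0} & $-0.657$ & $-0.655$\\
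${}^3$H, $-6\Delta'(0)/e\ell_0$ (fm$^2$) & Eq.~\eqref{iso0} & $0.841$ & $0.837$\\
${}^3$He, $-6\Delta'(0)/e\ell_0$ (fm$^2$) & Eq.~\eqref{iso0} & $-1.218$ & $-1.224$\\
${}^3$H, $\Delta(0)/e\ell_1$ & Eq.~\eqref{dA} & $0.663$ & $0.670$\\
\hline
\end{tabular}
\caption{Analytic results compared with the numerical two-body results in Eqs.~(46), (48), (49) and Table II of Ref.~\cite{Yang}. The prime denotes $d/dq^2$. All rows but the first refer to the physical scattering lengths. Their analytic entries use only the one-body form factors in Eqs.~(40) and (42)--(44) of that paper.}
\label{tab1}
\end{table}

We can now return to the separation of the \PT\ sources. Equations~\eqref{dd}--\eqref{dh} imply
\begin{equation}\label{rel}
3\,(\dHe+\dH)=4\,d_d-d_n-d_p
\end{equation}
for every source. Its leading violation by Wigner-symmetry breaking is proportional to $\delta\,[\ell_d-(\ell_{pp}-\ell_{nn})/2]$. The reason is that charge symmetry removes the isoscalar and isotensor lengths from $\dHe+\dH$, that $s_p+s_n=1$, and that the isovector displacement is protected at first order.

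When polarization dominates, Eq.~\eqref{rel} gives $\dHe+\dH=\frac43d_d$. This replaces the signature $\dHe+\dH\simeq3d_d$ proposed in Ref.~\cite{source} for the quark chromo-EDM. The revised numerical coefficients \cite{FN,Liu04} correspond to about $1.5\,d_d$. In the Wigner limit the five lightest EDMs thus measure only four parameters: $d_n$, $d_p$, $\ell_d$, and $\ell_t+\ell_{np}$. Once four are known, the triton is a check of the nuclear theory.

For the chiral-invariant sources, Ref.~\cite{source} neglected $\bar C_{1,2}$ and expected $\dHe\simeq d_n$. At LO the three-body dynamics provides no such suppression, since $\ell_t+\ell_{np}$ enters with weight $1/3$. Any suppression must already be present in the two-nucleon amplitude.

Finally we consider $A>4$. These nuclei are not bound at LO in the zero-range limit, but a finite range can bind them \cite{Schaefer,Lu}. Equation~\eqref{dA} is then an exact statement about Eqs.~\eqref{H} and \eqref{Vodd} at that range. For the isovector displacement in the Wigner limit it predicts every polarization EDM from that of the deuteron,
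\begin{equation}\label{kappa}
d_A-s_pd_p-s_nd_n=\kappa_A\,(d_d-d_n-d_p),\qquad \kappa_A=\frac{Ns_p+Zs_n}{A}.
\end{equation}
For example, the $L=0$ state of ${}^6$Li has the same EDM as the deuteron.

Table~\ref{tab2} compares Eq.~\eqref{kappa} with the $\bar g_1$ coefficients of the no-core shell model \cite{FN}. That calculation has tensor and spin-orbit forces and a different radial shape of the \PT\ force, so this is not a test of an identity. Still, all ten signs agree. The ratio that should be constant varies by about $6\%$ among ${}^3$He, ${}^6$Li, and ${}^7$Li, and is about $20\%$ lower for the deuteron \cite{Liu04}. For $9\le A\le15$ it is larger by a factor of up to about three, and Eq.~\eqref{kappa} is only qualitative.

\begin{table}[t]
\centering
\small
\begin{tabular}{lrrrrrrrrrr}
\hline
 & ${}^3$He & ${}^6$Li & ${}^7$Li & ${}^9$Be & ${}^{10}$B & ${}^{11}$B & ${}^{13}$C & ${}^{14}$N & ${}^{15}$N & ${}^{19}$F\\
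\hline
$\kappa_A$ & 0.593 & 0.891 & 0.539 & 0.330 & 0.850 & 0.265 & $-0.183$ & $-0.365$ & $-0.154$ & 0.406\\
$c_A$ & 1.1 & 1.71 & 1.06 & 1.16 & 2.81 & 1.27 & $-0.84$ & $-1.72$ & $-0.95$ & 0.89\\
$c_A/\kappa_A$ & 1.9 & 1.9 & 2.0 & 3.5 & 3.3 & 4.8 & 4.6 & 4.7 & 6.2 & 2.2\\
\hline
\end{tabular}
\caption{The isovector pion-exchange coefficients $c_A$ from Table I of Ref.~\cite{FN}, in units of $10^{-2}\,e$\,fm, and the factors $\kappa_A$ formed from the spin contents in the same table.}
\label{tab2}
\end{table}

\section{Conclusions}

We have solved the LO short-range \PT\ polarization problem in closed form in two settings. For the two displacement forces the EDM of a nucleus follows from its proton and neutron spin content. This is exact at any scattering lengths for the isoscalar force. For the isovector force it is exact in the Wigner limit and, in the tri-nucleons, has no first-order correction. For $A\le3$ in the Wigner limit we have solved all five forces. The dipole form factor is proportional to the charge form factor, the Schiff moment vanishes, and the five lightest EDMs obey Eq.~\eqref{rel} whatever the source.

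These results are exact within LO pionless EFT or its regulated form. They do not replace chiral EFT calculations as the most accurate values of the pion-exchange coefficients. A \PT\ three-body force enters at relative order $r_0^{0.77}$ and two-body currents at order $r_0$, and the expansion parameter is about $0.4$ \cite{Yang}. We have not solved the three remaining forces for $A>4$ or away from the Wigner limit. Within these limits, relations such as Eqs.~\eqref{iso0} and \eqref{rel} show which features of light-nuclear EDMs are independent of nuclear structure, and they give numerical calculations exact values to reproduce.

\end{document}
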